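\documentclass[a4paper, 12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gen}{\mathsf{G}}

\begin{document}

\title{A short proof of the boundary effect in competition processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shcherbakov and Volkov proved that when two linear birth processes with immigration compete, one of them almost surely tends to infinity, while the other ends up oscillating between $0$ and $1$, or between $0$ and $2$. We give a short proof of their results in full generality. Its main step is a coupling of two copies of the process started at neighbouring states. For linear interaction, the gap between the copies is a branching process which grows faster than the populations can, and this forces a visit to the boundary.
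\end{abstract}

\section{The model and results}
This paper concerns a continuous time Markov chain (CTMC) $\xi(t)=(\xi_1(t),\xi_2(t))$ on $\Z_+^2$, where $\Z_+=\{0,1,2,\dots\}$. From the state $(x,y)$ the chain moves to
\begin{align*}
(x+1,y) &\quad\text{with rate}\quad \l_1+\a_1x,\\
(x,y+1) &\quad\text{with rate}\quad \l_2+\a_2y,\\
(x-1,y) &\quad\text{with rate}\quad d_1(x,y),\\
(x,y-1) &\quad\text{with rate}\quad d_2(x,y).
\end{align*}
The components interact through the death rates, which take one of two forms.
\begin{enumerate}
\item[] {\it Type I (non-linear interaction).} For given functions $g_1,g_2:[0,\infty)\to[0,\infty)$,
$$
d_1(x,y)=xg_1(y),\qquad d_2(x,y)=yg_2(x).
$$
\item[] {\it Type II (linear interaction).} For given constants $\b_1,\b_2$,
$$
d_1(x,y)=\b_1y\,1_{\{x>0\}},\qquad d_2(x,y)=\b_2x\,1_{\{y>0\}}.
$$
\end{enumerate}
Both chains are competition processes in the sense of Reuter~\cite{Reuter}. Type I includes the Lotka--Volterra interaction $g_i(z)=z$. Type II is obtained by adding births and immigration to the OK Corral model (see~\cite{Kingman}).

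Theorems~\ref{T1} and~\ref{T2} below are the main results of Shcherbakov and Volkov~\cite{SV}; our contribution is the proof. To state them, put $i^*=3-i$ for $i=1,2$, and define
\begin{align*}
A_i&=\Big\{\lim_{t\to\infty}\xi_i(t)=\infty,\ \liminf_{t\to\infty}\xi_{i^*}(t)=0,\ \limsup_{t\to\infty}\xi_{i^*}(t)=\kappa_{i^*}\Big\},\\
\kappa_{i^*}&=\begin{cases}1,&\text{if }\a_i>0;\\ 2,&\text{if }\a_i=0.\end{cases}
\end{align*}
The initial state is arbitrary in both theorems.

\begin{theorem}\label{T1}
Let the rates be of type I, with $\a_i,\l_i>0$ for $i=1,2$. Suppose that each $g_i$ vanishes at $0$, is positive on $(0,\infty)$, and is regularly varying with index $\rho_i>0$. Then $\xi(t)$ is non-explosive and transient, and $\P(A_1\cup A_2)=1$, where $\kappa_1=\kappa_2=1$.
\end{theorem}

\begin{theorem}\label{T2}
Let the rates be of type II, with $\a_i\ge0$ and $\l_i,\b_i>0$ for $i=1,2$. Then $\xi(t)$ is non-explosive and transient, and $\P(A_1\cup A_2)=1$.
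\end{theorem}

As in~\cite{SV}, there are two things to show: that the process can stick to the boundary, and that it gets there. For the first we use a Lyapunov function on a strip, an approach due to Menshikov and Shcherbakov~\cite{MS} and followed in~\cite{SV}. The latter paper makes three separate computations, one of them with logarithmic corrections. In Lemma~\ref{Lstick} a sum of two powers covers all cases.

The real difficulty is to show that the process with linear interaction reaches the boundary, since both components may have positive drift inside a cone. The proof in~\cite{SV} splits into three cases according to the sign of $\a_1\a_2-\b_1\b_2$. It adapts Freedman's moment method for Friedman's urn~\cite{Freedman} to the embedded chain, and so has to control the random total jump rate. This takes a law of large numbers and several auxiliary linear forms when $\a_1\a_2>\b_1\b_2$, and a comparison with a Lamperti walk when $\a_1\a_2=\b_1\b_2$. Popov, Shcherbakov and Volkov~\cite{PSV} later treated any number of components, with equal $\a_i$ and no immigration. They use semimartingales built from eigenvectors of the interaction matrix, and also separate weak from strong interaction.

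We compare two copies of the process started at neighbouring states. Until one of them hits the boundary, the gap between them is a pure birth process with two types, whose growth exponent exceeds $\max(\a_1,\a_2)$ for all values of the parameters. The quarter plane has no room for such a gap. Hence one of the copies hits the boundary with probability bounded away from zero, and L\'evy's zero--one law completes the proof. There are no cases to separate, no moments to estimate, and no law of large numbers for the jump rate.

The closest earlier argument is that of Ahlberg, Griffiths, Janson and Morris~\cite[Section~3]{AGJM}, for urns on a graph with two annihilating colours. They compare their process with a copy in which the first birth is suppressed, observe that the difference is a branching process, and finish with L\'evy's law. This scheme is therefore theirs. They carry it out with a system of marked balls and the limit theorem for multitype branching processes. Here it needs only the basic coupling (see~\cite{Liggett}) and one bounded exponential supermartingale, of a kind familiar from branching processes (cf.~\cite{Heyde}). No result of~\cite{AGJM,MS,PSV,SV} is used below.

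\section{Proofs}
We write $\P_z$ and $\E_z$ for probability and expectation when $\xi(0)=z$, and $\Gen$ for the generator of the chain under discussion. The following textbook facts will be used.
\begin{itemize}
\item {\it The supermartingale bound.} Let $X(t)$ be a non-explosive CTMC with a fixed initial state and finitely many possible jumps from each state, and let $T$ be its exit time from a set $C$. Let $F(t,z)\ge0$ be smooth in $t$, with $(\partial_t+\Gen)F\le0$ for $t\ge0$ and $z\in C$. By Dynkin's formula and Fatou's lemma, $F(t\wedge T,X(t\wedge T))$ is a non-negative supermartingale. Thus it converges a.s., and
\begin{equation}\label{super}
\E\Big[\lim_{t\to\infty}F(t\wedge T,X(t\wedge T))\Big]\le F(0,X(0)).
\end{equation}
\item {\it The conditional Borel--Cantelli lemma} \cite[Section~12.15]{Williams}. If $(\F_k)$ is a filtration and $E_k\in\F_{k+1}$, then infinitely many of the events $E_k$ occur a.s.\ on $\{\sum_k\P(E_k|\F_k)=\infty\}$.
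\item {\it L\'evy's zero--one law} \cite[Section~14.2]{Williams}. If $A\in\sigma(\bigcup_k\F_k)$, then $\P(A|\F_k)\to1_A$ a.s.
\end{itemize}
Regular variation enters only through its standard consequence (see~\cite[Proposition~1.3.6]{BGT})
\begin{equation}\label{rv}
x^{-\mu}g_i(x)\to\infty\quad\text{as }x\to\infty,\quad\text{for every }\mu<\rho_i.
\end{equation}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}
The three lemmas of this section hold under the assumptions of either theorem. Note that both births have positive rates everywhere, both deaths have positive rates off the axes, and there are no deaths on the axes. Therefore the chain is irreducible on $\Z_+^2\setminus\{(0,0)\}$, and it never jumps to the origin.

\begin{lemma}\label{Lgrowth}
The chain is non-explosive, and for every $\g>\max(\a_1,\a_2)$,
$$
e^{-\g t}(\xi_1(t)+\xi_2(t))\to0\quad\text{a.s.}
$$
\end{lemma}
\begin{proof}
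Take $\g'$ with $\max(\a_1,\a_2)<\g'<\g$ and an integer $m>(\l_1+\l_2)/\g'$. The total birth rate at $(x,y)$ is at most $\g'(x+y+m)$. So $\xi_1+\xi_2+m$ is dominated by a Yule process $Y$, which jumps from $k$ to $k+1$ with rate $\g'k$. In particular $\xi$ stays in a finite set during any bounded time interval, and cannot explode. Finally, $e^{-\g't}Y(t)$ is a non-negative martingale, and hence is a.s.\ bounded.
\end{proof}

\begin{lemma}\label{Lstick}
The chain is transient, and
$$
\lim_{x\to\infty}\P_{(x,0)}(A_1)=\lim_{y\to\infty}\P_{(0,y)}(A_2)=1.
$$
\end{lemma}
\begin{proof}
By symmetry it is enough to consider $A_1$. Write $\kappa=\kappa_2$. Let $\nu=\rho_2/4$ for type I and $\nu=1/4$ for type II, and put $p=\kappa-1+\nu$. Then
\begin{equation}\label{exponents}
3\nu(\kappa-1)<p<3\nu\kappa.
\end{equation}
Indeed, for $\kappa=1$ this says $0<\nu<3\nu$. For $\kappa=2$, which occurs only for type II, it says $3/4<5/4<3/2$. For $x\ge1$ define
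$$
f=v+w,\qquad v(x,y)=x^{-\nu},\qquad w(x,y)=x^{-3\nu(\kappa+1-y)}.
$$

Let $x\to\infty$ with $0\le y\le\kappa$. Horizontal jumps have rates $O(x^{2-\kappa})$ and multiply $v$ and $w$ by $1+O(1/x)$. Vertical jumps leave $v$ unchanged and multiply $w$ by $x^{\pm3\nu}$, and the upward rate is bounded. Hence
$$
\Gen v=O(x^{-p}),\qquad
\Gen w=\left[O(x^{3\nu})-(1-x^{-3\nu})\,d_2(x,y)\right]w.
$$
If $y=0$, there are no deaths, so for some $c>0$ and all large $x$,
$$
\Gen v=(\l_1+\a_1x)\left((x+1)^{-\nu}-x^{-\nu}\right)\le-cx^{-p},\qquad \Gen w=O(x^{-3\nu\kappa}).
$$
If $1\le y\le\kappa$, then $x^{-3\nu}d_2(x,y)\to\infty$ (by~\eqref{rv} for type I), so for all large $x$,
$$
\Gen w\le-x^{3\nu}w\le-x^{-3\nu(\kappa-1)}.
$$
In both cases the negative term dominates, by~\eqref{exponents}. Thus there is $N\ge1$ such that $\Gen f\le0$ on the strip $\{x>N,\ y\le\kappa\}$.

Let $\sigma$ be the exit time from this strip. On leaving it, either $x=N$ or $y=\kappa+1$, and in both cases $f\ge N^{-\nu}$. So~\eqref{super} gives
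$$
\P_{(x,0)}(\sigma<\infty)\le N^{\nu}f(x,0)\to0\quad\text{as }x\to\infty.
$$
An irreducible recurrent chain would leave the strip a.s., so the chain is transient. Consequently $\xi_1(t)\to\infty$ a.s.\ on $\{\sigma=\infty\}$.

It remains to check that, a.s.\ on $\{\sigma=\infty\}$, the second component climbs from $0$ to $\kappa$ infinitely often. Let $t_1<t_2<\dots$ be the times of the upward jumps. Their rate is always at least $\l_2$, so comparison with a Poisson process shows that all $t_k$ are finite and $t_k=O(k)$ a.s. This settles the case $\kappa=1$.

If $\kappa=2$, then $\a_1=0$, so the jumps to the right form a Poisson process and $\xi_1(t_k)=O(k)$ a.s. On $\{\sigma=\infty\}$, the total jump rate $R_k$ at the state $\xi(t_k)$ is therefore $O(k)$, and $\sum_k1/R_k=\infty$. Given the history up to time $t_k$, the next jump is again upward with probability at least $\l_2/R_k$. By the conditional Borel--Cantelli lemma, two upward jumps in a row occur infinitely often a.s.\ on $\{\sigma=\infty\}$. Inside the strip, such a pair must lead from level $0$ to level $2$.
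\end{proof}

For $L\ge0$, let
$$
\Gamma=\{(x,y)\in\Z_+^2:\ xy=0\text{ or }\max(x,y)\le L\},\qquad
\tau=\inf\{t\ge0:\xi(t)\in\Gamma\}.
$$
Thus $\Gamma$ consists of the axes and finitely many other states.

\begin{lemma}\label{Lhit}
There exist $L\ge0$ and $\delta>0$ such that
$$
\P_z(\tau<\infty)+\P_{z'}(\tau<\infty)\ge\delta
$$
for every pair of nearest neighbours $z,z'\in\Z_+^2$.
\end{lemma}

We postpone the proof to Section~\ref{Shit} and deduce the theorems. Non-explosion and transience have already been shown. Put $A=A_1\cup A_2$ and $h(z)=\P_z(A)$, and let $\zeta(n)$ be the state of $\xi$ after $n$ jumps. The event $A$ is determined by the sequence $\zeta$ and is invariant under time shifts.

By Lemma~\ref{Lstick}, $h\ge1/2$ at all but finitely many points of $\Gamma$, and by irreducibility $h>0$ everywhere. Hence $\eps=\inf_\Gamma h>0$, and the strong Markov property gives $h(z)\ge\eps\,\P_z(\tau<\infty)$ for all $z$. Consecutive states of the chain are nearest neighbours, so by Lemma~\ref{Lhit},
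$$
h(\zeta(n))+h(\zeta(n+1))\ge\eps\delta\quad\text{for all }n.
$$
But $h(\zeta(n))=\P(A\,|\,\zeta(0),\dots,\zeta(n))\to1_A$ a.s.\ by L\'evy's law. Therefore $1_A>0$ a.s., which proves Theorems~\ref{T1} and~\ref{T2}.

\subsection{Proof of Lemma~\ref{Lhit}}\label{Shit}

\subsubsection{Proof of Lemma~\ref{Lhit} in the case of non-linear interaction}
We use the Lyapunov function $M(x,y)=\min(x,y)$, as is done in~\cite{MS} for a different model. By~\eqref{rv} we can choose $L$ so that $g_i(n)\ge\a_i+\l_i+1$ for all $n>L$ and $i=1,2$. Let $(x,y)\notin\Gamma$ with $y\le x$, so that $y\ge1$ and $x>L$. The function $M$ never exceeds the second coordinate and equals it at $(x,y)$. Hence
$$
\Gen M(x,y)\le\l_2+(\a_2-g_2(x))y\le-1.
$$
The case $x\le y$ is symmetric. Applying~\eqref{super} to $F=M+t$, we get $\E_z\tau\le M(z)$. Thus $\P_z(\tau<\infty)=1$ for all $z$.\qed

\subsubsection{Proof of Lemma~\ref{Lhit} in the case of linear interaction}
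Take $L=0$, and label the neighbours so that $z'-z$ is $(1,0)$ or $(0,-1)$. Start $\xi$ at $z$ and $\xi'$ at $z'$, and couple them as follows. For each of the four directions, if the two current rates are $q$ and $q'$, then both copies jump together with rate $\min(q,q')$, and the copy with the larger rate jumps alone with rate $|q-q'|$. Each copy is then a competition process, and the pair is a non-explosive CTMC. Let $T$ be the first time at which either copy lies on an axis. Since
$$
\P_z(\tau<\infty)+\P_{z'}(\tau<\infty)\ge\P(T<\infty),
$$
it suffices to bound $\P(T=\infty)$ away from $1$, uniformly in $z,z'$.

When $\xi=(x,y)$ and $\xi'=(x',y')$, define the gap $(a,b)$ by
$$
a=x'-x,\qquad b=y-y'.
$$
Initially it is $(1,0)$ or $(0,1)$, and joint jumps do not change it. If both copies are off the axes and $a,b\ge0$, the other jumps are these:
\begin{center}
\begin{tabular}{lcc}
jump & rate & effect\\ \hline
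$\xi'$ alone moves right & $\a_1a$ & $a\to a+1$\\
$\xi$ alone moves left & $\b_1b$ & $a\to a+1$\\
$\xi'$ alone moves down & $\b_2a$ & $b\to b+1$\\
$\xi$ alone moves up & $\a_2b$ & $b\to b+1$
\end{tabular}
\end{center}
So $a$ and $b$ remain non-negative, and the table applies until time $T$.

Since $\b_1,\b_2>0$, the intermediate value theorem gives $r>0$ with
$$
\a_1+\b_2r=\a_2+\b_1/r=:\theta.
$$
Clearly $\theta>\max(\a_1,\a_2)$. The weighted gap $D=a+rb$ has drift
\begin{equation}\label{drift}
(\a_1a+\b_1b)+r(\b_2a+\a_2b)=\theta D.
\end{equation}
Fix $\g$ with $\max(\a_1,\a_2)<\g<\theta$, and then $s>0$ so small that
\begin{equation}\label{small}
1-e^{-\eta}\ge\frac{\g}{\theta}\,\eta\quad\text{for }0\le\eta\le s\max(1,r).
\end{equation}
Put $F=e^{-uD}$, where $u=u(t)=se^{-\g t}$. Before time $T$, by~\eqref{small} and~\eqref{drift},
\begin{align*}
\frac{(\partial_t+\Gen)F}{F}
&=\g uD-(\a_1a+\b_1b)(1-e^{-u})-(\b_2a+\a_2b)(1-e^{-ru})\\
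&\le\g uD-\frac{\g}{\theta}\,u\cdot\theta D=0.
\end{align*}
On the event $\{T=\infty\}$ we have $0\le D\le\xi_1'+r\xi_2$ at all times. By Lemma~\ref{Lgrowth}, a.s.\ on this event $uD\to0$, that is, $F\to1$. As initially $D\ge\min(1,r)$, the bound~\eqref{super} yields
$$
\P(T=\infty)\le e^{-s\min(1,r)}.
$$
The constants $r$ and $s$ do not depend on $z,z'$, so the lemma holds with $\delta=1-e^{-s\min(1,r)}$.\qed

\begin{remark}
{\rm Suppose that $\a_1=\a_2=\a$ and $\b_1=\b_2=\b$. A gap evolving by the table above makes its next jump to $(a+1,b)$ with probability $\frac{\a a+\b b}{(\a+\b)(a+b)}$, and to $(a,b+1)$ otherwise. This is the chain that counts the draws of each colour in Friedman's urn, called the auxiliary process in~\cite{SV}. It serves there as an analogy for the competition process. The coupling shows that it describes the difference of two copies exactly, until one of them reaches the boundary.}
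\end{remark}

\begin{thebibliography}{99}
\bibitem{AGJM} Ahlberg, D., Griffiths, S., Janson, S. and Morris, R. (2019). Competition in growth and urns. {\it Random Structures Algorithms}~{\bf 54}, pp.~211--227. arXiv:1610.06479.

\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). Regular Variation. Cambridge University Press.

\bibitem{Freedman} Freedman, D.A. (1965). Bernard Friedman's urn. {\it Ann.\ Math.\ Statist.}~{\bf 36}, pp.~956--970.

\bibitem{Heyde} Heyde, C.C. (1970). Extension of a result of Seneta for the super-critical Galton--Watson process. {\it Ann.\ Math.\ Statist.}~{\bf 41}, pp.~739--742.

\bibitem{Kingman} Kingman, J.F.C. and Volkov, S.E. (2003). Solution to the OK Corral model via decoupling of Friedman's urn. {\it J.\ Theoret.\ Probab.}~{\bf 16}, pp.~267--276.

\bibitem{Liggett} Liggett, T.M. (1985). Interacting Particle Systems. Springer Verlag.

\bibitem{MS} Menshikov, M. and Shcherbakov, V. (2018). Long term behaviour of two interacting birth-and-death processes. {\it Markov Process.\ Related Fields}~{\bf 24}, pp.~85--106. arXiv:1605.09607.

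\bibitem{PSV} Popov, S., Shcherbakov, V. and Volkov, S. (2022). Linear competition processes and generalized P\'olya urns with removals. {\it Stochastic Process.\ Appl.}~{\bf 144}, pp.~125--152. arXiv:2001.01480.

\bibitem{Reuter} Reuter, G.E.H. (1961). Competition processes. In: Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability, vol.~II. University of California Press, Berkeley.

\bibitem{SV} Shcherbakov, V. and Volkov, S. (2019). Boundary effect in competition processes. {\it J.\ Appl.\ Probab.}~{\bf 56}, pp.~750--768. arXiv:1801.09875.

\bibitem{Williams} Williams, D. (1991). Probability with Martingales. Cambridge University Press.
\end{thebibliography}
\end{document}
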